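\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\og}{\overline g}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[A short proof of a Feynman--Kac theorem]
{A short proof of the Feynman--Kac theorem for generalized diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ekstr\"om, Janson and Tysk on the
backward equation of a generalized diffusion. The equation is obtained by
splitting one integral along the path in two ways, with no approximation of
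the speed measure and no parabolic theory.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A generalized diffusion, or gap diffusion, is a Brownian motion run with a
clock determined by a measure $m$ on the real line, see \cite{EHJT}, \cite{K}
and \cite{KW}. Since $m$ may be singular and its support may have gaps, the
class contains sticky diffusions and birth-and-death chains along with ordinary
diffusions. Ekstr\"om, Janson and Tysk \cite{EJT} showed that the expected
value $U(x,t)=\E g(X^x_t)$ for such a process is the only solution, in a
suitable growth class, of the Cauchy problem for
\[2mU_t=U_{xx}.\]
Their existence proof starts from the classical Feynman--Kac theorem and
passes through four limits, two in $m$ and two in $g$. The first limit needs
uniform Lipschitz estimates, which come from the comparison theorem for
stochastic differential equations and from a maximum principle. Related results
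have since been obtained in \cite{CL} and \cite{R} under the Engelbert--Schmidt
conditions, and in \cite{ACU} for regular diffusions and bounded data. These
three papers treat continuous processes, so gaps are excluded.

We prove the theorem of \cite{EJT} in full, using only standard facts about
Brownian motion and its local time. The idea is to let $\sigma$ be the reading
of the clock when the Brownian motion leaves an interval, and to split
\[\int_0^{\sigma+t}g(X^x_s)\,ds\]
once at $\sigma$ and once at $t$. Equating the two expectations gives the
backward equation, integrated in time. This is the textbook computation which
shows that the generator of a semigroup $P_t$ maps $\int_0^tP_sg\,ds$ to
$P_tg-g$, see \cite[Proposition~1.1.5]{EK}, with the small time step replaced
by an exit time as in Dynkin's characteristic operator \cite[Chapter~V]{D}.
Here the interval need not shrink, and neither a generator nor a function space
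has to be identified. For uniqueness we keep two devices of \cite{EJT}, the
time integral and the barrier function, and replace the three lemmas used there
by one convexity argument at a maximum point.

Section~\ref{S:construction} sets up the time change and lists the facts that
we take as known. Section~\ref{S:mainresult} states the theorem and puts the
equation in integrated form. Uniqueness is proved in
Section~\ref{S:uniqueness}, and existence in Section~\ref{S:existence}.

\section{Generalized diffusions as time changes}\label{S:construction}

Let $m\neq0$ be a locally finite nonnegative Borel measure on $\R$. Take a
Brownian motion $B$ started at $0$, with its usual filtration $(\F_u)$ and
local times $L^y_u$. We use the following almost sure properties, see
\cite[Chapter~VI]{RY}: $L^y_u$ is jointly continuous; for each $y$ it increases
from $0$ to $\infty$, and the measure $dL^y_u$ is carried by $\{u:B_u=y\}$; and
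$L^0_u>0$ for all $u>0$. Put $B^x_u:=x+B_u$ and
\[
\Gamma^x_u:=\int_\R L^{y-x}_u\,m(dy),\qquad
A^x_t:=\inf\{u:\Gamma^x_u>t\},\qquad
X^x_t:=B^x_{A^x_t}.
\]
Then $X^x$ is the generalized diffusion with speed measure $m$ started at $x$.
We record three direct consequences of the construction.

\begin{enumerate}
\item\label{clock}
For $u$ in a bounded set, the functions $y\mapsto L^y_u$ vanish outside a
common compact set, so $\Gamma^x_u$ is finite and jointly continuous in
$(x,u)$. It tends to infinity with $u$, and it stays constant while $B^x$ is
outside the closed set $\supp m$. Hence $A^x_t$ is a finite stopping time, and
$u=A^x_t$ is the largest solution of
\begin{equation}\label{level}
\Gamma^x_u=t,\qquad B^x_u\in\supp m.
\end{equation}

\item\label{restart}
Let $\tau$ be a finite stopping time and $\xi:=B^x_\tau$. By the strong Markov
property, $\tilde B_u:=B_{\tau+u}-B_\tau$ is a Brownian motion independent of
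$\F_\tau$. Mark the objects built from $\tilde B$ with a tilde. Then
$L^{y-x}_{\tau+u}=L^{y-x}_\tau+\tilde L^{y-\xi}_u$, and integrating against $m$
and inverting gives
\[
\Gamma^x_{\tau+u}=\Gamma^x_\tau+\tilde\Gamma^\xi_u,\qquad
X^x_{\Gamma^x_\tau+t}=\tilde X^\xi_t\qquad(u,t\ge0).
\]

\item\label{tanaka}
For convex $v$, the It\^o--Tanaka formula \cite[Theorem~VI.1.5]{RY} reads
\[
v(B^x_u)=v(x)+\int_0^uv'_-(B^x_r)\,dB_r+\frac12\int_\R L^{y-x}_u\,v''(dy).
\]
If $v''=2hm$ with $h\ge0$ continuous, then the last term equals
\[
\int_0^uh(B^x_r)\,d\Gamma^x_r=\int_0^{\Gamma^x_u}h(X^x_s)\,ds,
\]
by the support property of $dL^y_u$ and the substitution $r=A^x_s$.
\end{enumerate}

\section{The Feynman--Kac theorem}\label{S:mainresult}

From now on we suppose that
\begin{equation}\label{support}
\inf\supp m=-\infty,\qquad\sup\supp m=\infty.
\end{equation}
Following \cite{EJT}, we measure growth by $\Psi(x):=\int_0^x\Phi(y)\,dy$, where
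\[
\Phi(x):=\begin{cases}
2\int_{[0,x)}y\,m(dy),&x\ge0,\\
2\int_{[x,0)}y\,m(dy),&x<0.
\end{cases}
\]
The function $\Psi$ is convex and nonnegative, and by \eqref{support} its slope
is nonzero for large $|x|$. Thus $W:=1+\Psi$ satisfies, for some constant $C>0$,
\begin{equation}\label{W}
W''=2|x|\,m,\qquad |x|<CW(x)\quad\text{for all }x\in\R.
\end{equation}
By \eqref{support}, the components of $\R\setminus\supp m$ are bounded
intervals. Given a continuous function $g$, we write $\og$ for the function
obtained from the restriction of $g$ to $\supp m$ by linear interpolation
across these intervals.

\begin{theorem}[Ekstr\"om, Janson and Tysk \cite{EJT}]\label{main}
Let $m$ be a locally finite nonnegative Borel measure satisfying
\eqref{support}, and let $g:\R\to\R$ be continuous with $g(x)=o(\Psi(x))$ as
$|x|\to\infty$. Among the continuous functions on $\R\times[0,\infty)$ that are
$o(\Psi(x))$ as $|x|\to\infty$, locally uniformly in $t$, exactly one satisfies
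$U(\cdot,0)=\og$ and
\begin{equation}\label{pde}
2mU_t=U_{xx}
\end{equation}
as distributions on $\R\times(0,\infty)$. It is given by
\[U(x,t)=\E g(X^x_t)=\E\og(X^x_t).\]
\end{theorem}

\begin{remark}
As in \cite{EJT}, equation \eqref{pde} means that
\begin{equation}\label{weak}
-2\iint U\varphi_t\,m(dx)\,dt=\iint U\varphi_{xx}\,dx\,dt
\end{equation}
for every $\varphi\in C^\infty_c(\R\times(0,\infty))$.
\end{remark}

Both halves of the proof use the equation in the following form.

\begin{lemma}\label{integrated}
Let $U$ be continuous on $\R\times[0,\infty)$, and put
$V(x,t):=\int_0^tU(x,s)\,ds$. Then \eqref{pde} holds if and only if, for every
$t>0$,
\begin{equation}\label{int}
V_{xx}(\cdot,t)=2\bigl(U(\cdot,t)-U(\cdot,0)\bigr)m
\end{equation}
as distributions on $\R$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R)$, the functions
$p(t):=2\int U(x,t)\phi(x)\,m(dx)$ and $q(t):=\int U(x,t)\phi''(x)\,dx$ are
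continuous on $[0,\infty)$. Taking $\varphi=\phi(x)\eta(t)$ in \eqref{weak}
gives $p'=q$ as distributions on $(0,\infty)$. Hence
$p(t)-p(0)=\int_0^tq(s)\,ds$, which is \eqref{int}. Conversely, test
\eqref{int} against $\varphi_t(\cdot,t)$ and integrate over $t$. The term with
$U(\cdot,0)$ vanishes, and an integration by parts in $t$ on the left gives
\eqref{weak}.
\end{proof}

\section{Uniqueness of solutions}\label{S:uniqueness}

\begin{proof}[Proof of uniqueness in Theorem~\ref{main}]
Let $U$ be the difference of two solutions, and let $V$ be as in
Lemma~\ref{integrated}. Then $V_t=U$, and $V_{xx}=2Um$ for each fixed $t>0$. It
is enough to show that $V\le0$, since symmetry then gives $V=0$ and hence $U=0$.

Suppose that $V$ is positive somewhere in a strip $\R\times[0,T]$. The ratio
$V/(e^{Ct}W)$ tends to $0$ as $|x|\to\infty$, uniformly in the strip, so it
attains its maximum $c>0$ there on a nonempty compact set. Choose $(x_0,t_0)$
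in this set with $x_0$ as large as possible, and note that $t_0>0$. The function
\[G(x,t):=V(x,t)-ce^{Ct}W(x)\]
is nonpositive in the strip and vanishes at $(x_0,t_0)$. Therefore
$G_t(x_0,t_0)\ge0$, which by \eqref{W} gives
\[U(x_0,t_0)\ge cCe^{Ct_0}W(x_0)>ce^{Ct_0}|x_0|.\]
By continuity,
\[G_{xx}(\cdot,t_0)=2\bigl(U(\cdot,t_0)-ce^{Ct_0}|x|\bigr)m\ge0\]
on an open interval around $x_0$. On this interval $G(\cdot,t_0)$ is convex
with an interior maximum $0$, so it vanishes identically. This contradicts the
choice of $x_0$.
\end{proof}

\section{Existence of solutions}\label{S:existence}

By linearity we may treat $g^+$ and $g^-$ separately, so we assume that
$g\ge0$. Define $U(x,t):=\E g(X^x_t)$. Since $X^x_t\in\supp m$, this equals
$\E\og(X^x_t)$. We first check the initial values, continuity and growth of
$U$, and then derive the equation.

The restarting argument in the first lemma is taken from
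\cite[Section~3]{EHJT}. Applying it to \eqref{level} covers $t=0$ and $t>0$
together.

\begin{lemma}\label{paths}
If $(x_n,t_n)\to(x,t)$ in $\R\times[0,\infty)$, then $X^{x_n}_{t_n}\to X^x_t$
almost surely. Moreover, $U(\cdot,0)=\og$.
\end{lemma}

\begin{proof}
Let $\tau$ be the smallest solution of \eqref{level}. It is the entrance time
of the continuous adapted process $(\Gamma^x,B^x)$ into a closed set, and hence
a stopping time. In the notation of \ref{restart}, for each $u>0$ the
continuous function $y\mapsto\tilde L^{y-\xi}_u$ is positive at the point
$\xi\in\supp m$. Thus $\Gamma^x_{\tau+u}=t+\tilde\Gamma^\xi_u>t$. It follows
that, almost surely, $A^x_t$ is the \emph{only} solution of \eqref{level}.

Since $\Gamma^{x_n}_{\tau+1}\to\Gamma^x_{\tau+1}>t$, we have
$A^{x_n}_{t_n}\le\tau+1$ for large $n$. By \ref{clock}, every limit point of
this sequence solves \eqref{level}. Hence $A^{x_n}_{t_n}\to A^x_t$, and so
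$X^{x_n}_{t_n}\to X^x_t$.

For $t=0$, the entrance time of $B^x$ into $\supp m$ solves \eqref{level}, so
it equals $A^x_0$. Thus $X^x_0=x$ if $x\in\supp m$. Otherwise $X^x_0$ is the
endpoint at which $B^x$ leaves the gap containing $x$, and it has mean $x$. In
either case $\E g(X^x_0)=\og(x)$.
\end{proof}

The bound \eqref{moment} below is \cite[Lemma~5.1]{EJT}. We prove it by the
usual supermartingale argument for a Lyapunov function.

\begin{lemma}\label{cont}
The function $U$ is finite and continuous on $\R\times[0,\infty)$, and it is
$o(\Psi(x))$ as $|x|\to\infty$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
By \ref{tanaka} and the product rule, the finite variation part of
$e^{-C\Gamma^x}W(B^x)$ has differential
$e^{-C\Gamma^x}\bigl(|B^x|-CW(B^x)\bigr)\,d\Gamma^x$, which is nonpositive by
\eqref{W}. This process is therefore a positive local supermartingale, and
hence a supermartingale. Optional stopping at $A^x_t$ gives
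\begin{equation}\label{moment}
\E W(X^x_t)\le e^{Ct}W(x).
\end{equation}
Given $\ep>0$, choose a constant $N\ge0$ with $g\le N+\ep W$. The function
$U_N(x,t):=\E[g(X^x_t)\wedge N]$ is bounded, and it is continuous by
Lemma~\ref{paths} and bounded convergence. By \eqref{moment},
\[0\le U(x,t)-U_N(x,t)\le\ep e^{Ct}W(x).\]
Since $\ep$ is arbitrary and $\Psi(x)\to\infty$ as $|x|\to\infty$, all the
claims follow.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
It remains to verify \eqref{int}. Fix $t>0$, and choose convex functions $v_0$
and $v_1$ on $\R$ with
\[v_0''=2gm,\qquad v_1''=2U(\cdot,t)m.\]
Let $a<x<b$, let $\tau$ be the exit time of $B^x$ from $(a,b)$, and put
$\sigma:=\Gamma^x_\tau$. The left derivatives of $v_0$ and $v_1$ are bounded on
$[a,b]$ and $\E\tau<\infty$, so the stochastic integrals in \ref{tanaka} have
mean zero at time $\tau$. Hence
\begin{equation}\label{dynkin}
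\begin{aligned}
\E\int_0^\sigma g(X^x_s)\,ds&=\E v_0(B^x_\tau)-v_0(x),\\
\E\int_0^\sigma U(X^x_s,t)\,ds&=\E v_1(B^x_\tau)-v_1(x).
\end{aligned}
\end{equation}
Next, \ref{restart} applied at the stopping times $\tau$ and $A^x_s$ shows
that, for $s\ge0$,
\begin{equation}\label{markov}
\E\bigl[g(X^x_{\sigma+s})\mid\F_\tau\bigr]=U(B^x_\tau,s),\qquad
\E\bigl[g(X^x_{s+t})\mid\F_{A^x_s}\bigr]=U(X^x_s,t).
\end{equation}
Note also that $\{s<\sigma\}=\{A^x_s<\tau\}$ belongs to $\F_{A^x_s}$.

Now split the integral of $g(X^x_s)$ over $[0,\sigma+t]$ at $\sigma$ and at $t$:
\[
\int_0^\sigma g(X^x_s)\,ds+\int_0^tg(X^x_{\sigma+s})\,ds
=\int_0^tg(X^x_s)\,ds+\int_0^\sigma g(X^x_{s+t})\,ds.
\]
Taking expectations, we find by Tonelli's theorem and \eqref{markov} that
\[
\E\int_0^\sigma g(X^x_s)\,ds+\E V(B^x_\tau,t)
=V(x,t)+\E\int_0^\sigma U(X^x_s,t)\,ds.
\]
By \eqref{dynkin}, this says that $w:=V(\cdot,t)+v_0-v_1$ satisfies
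\[
w(x)=\E w(B^x_\tau)=\frac{b-x}{b-a}\,w(a)+\frac{x-a}{b-a}\,w(b).
\]
As $a<x<b$ were arbitrary, $w$ is affine. Consequently
\[V_{xx}(\cdot,t)=v_1''-v_0''=2\bigl(U(\cdot,t)-g\bigr)m,\]
and this is \eqref{int} because $g=\og=U(\cdot,0)$ on $\supp m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACU}
A.~Anagnostakis, D.~Criens and M.~Urusov,
On the hedging problem in general 1D diffusion markets.
Preprint (2026), arXiv:2608.25223.

\bibitem{CL}
U.~\c{C}etin and K.~Larsen,
Uniqueness in Cauchy problems for diffusive real-valued strict local
martingales. arXiv:2007.15041.

\bibitem{D}
E.~B.~Dynkin,
\emph{Markov Processes}, Vol.~I. Springer, Berlin, 1965.

\bibitem{EHJT}
E.~Ekstr\"om, D.~Hobson, S.~Janson and J.~Tysk,
Can time-homogeneous diffusions produce any distribution?
\emph{Probab. Theory Related Fields} \textbf{155} (2013), 493--520.

\bibitem{EJT}
E.~Ekstr\"om, S.~Janson and J.~Tysk,
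Feynman--Kac theorems for generalized diffusions.
\emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 8051--8070.

\bibitem{EK}
S.~N.~Ethier and T.~G.~Kurtz,
\emph{Markov Processes: Characterization and Convergence}.
Wiley, New York, 1986.

\bibitem{K}
F.~B.~Knight,
Characterization of the L\'evy measures of inverse local times of gap
diffusion. \emph{Seminar on Stochastic Processes, 1981}, 53--78,
Birkh\"auser, Boston, 1981.

\bibitem{KW}
S.~Kotani and S.~Watanabe,
Krein's spectral theory of strings and generalized diffusion processes.
\emph{Functional Analysis in Markov Processes}, 235--259,
Lecture Notes in Math. 923, Springer, Berlin, 1982.

\bibitem{RY}
D.~Revuz and M.~Yor,
\emph{Continuous Martingales and Brownian Motion}, 3rd ed.
Springer, Berlin, 1999.

\bibitem{R}
J.~Ruf,
One-dimensional Feynman--Kac regularity under the Engelbert--Schmidt
conditions. Preprint (2026), arXiv:2608.29854.

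\end{thebibliography}

\end{document}
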